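\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BS}{\mathbb S}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Strata}{Strata}

\begin{document}

\title{Bubbling of quasiregular maps via three fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pankka and Souto that $K$-quasiregular maps of degree $D$ between closed manifolds subconverge, tightly and without loss of degree, to a $K$-quasiregular map on a nodal manifold. The nodal manifold is built by separating the preimages of three points, and it has at most $3D-1$ bubbles. A single oscillation estimate then gives convergence at regular points and at nodes alike.
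\end{abstract}

\maketitle

\section{Introduction}

Let $M$ and $N$ be oriented Riemannian manifolds of dimension $d\ge2$, and let $K\ge1$. One calls a continuous map $f\in W^{1,d}_\loc(M,N)$ \emph{$K$-quasiregular} when the distortion inequality
\[
\norm{df}^d\le K\det(df)
\]
holds almost everywhere. Even on closed manifolds, fixing $K$ and the degree does not give a compact family, as the maps $z\mapsto nz$ of the Riemann sphere show. Pankka and Souto \cite{PS} proved that, as for pseudoholomorphic curves \cite{Gromov}, compactness is restored if the domain may grow spheres. This note gives a short proof of their theorem, based on the following principle:

\begin{quote}
\emph{Once the domain has been blown up so that the preimages of three fixed points stay apart, the sequence is asymptotically equicontinuous everywhere, nodes included.}
\end{quote}

The statement needs some terminology, made precise in Section \ref{sec:nodal}. A \emph{bubble tree} $X$ over $M$ is obtained from $M$ by successively attaching round spheres, the \emph{bubbles}, each at a single new \emph{node}. Its \emph{strata} are $M$ and the bubbles. In the language of \cite{PS}, it is a smooth pure nodal Riemannian manifold with main stratum $M$ whose bubbles are standard spheres. A \emph{pinching map} $M\to X$ collapses an embedded $(d-1)$-sphere to each node and is a diffeomorphism elsewhere. As in \cite{PS}, closed manifolds are understood to be connected.

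\begin{thm}[Pankka--Souto]\label{main}
Fix $d\ge2$, $K\ge1$ and $D\ge1$, and let $f_n\colon M\to N$ be $K$-quasiregular maps of degree $D$ between closed oriented Riemannian $d$-manifolds. There are a bubble tree $X$ over $M$ and a $K$-quasiregular map $f\colon X\to N$ such that a subsequence of $(f_n)$ converges tightly to $f$, and
\begin{equation}\label{eq:degree}
D=\sum_{V\in\Strata(X)}\deg(f|_V).
\end{equation}
\end{thm}

We add some comments on the proof and on earlier work.
\smallskip

\noindent{\bf 1.} The proof shows that $X$ can be taken to have at most $3D-1$ bubbles. The pinching maps $\pi_n\colon M\to X$ that it produces are asymptotically conformal and satisfy
\begin{equation}\label{eq:uniform}
\max_{p\in M}\,\dist\big(f_n(p),f(\pi_n(p))\big)\longrightarrow0 .
\end{equation}

\noindent{\bf 2.} The proof in \cite{PS} follows the concentration of energy, in the tradition of Sacks and Uhlenbeck \cite{SU}. It uses H\"older estimates, a Montel theorem based on capacity, quantization of energy at the poles, a rescaling normalized by the centre of mass, a neck estimate, removal of singularities, and an induction on the degree. Pankka and Pim \cite{PP} later treated the wider class of quasiregular curves, by resolving the atoms of the limiting energy measure through repeated surgery on the maps. The proof below needs none of these steps. The bubble tree depends only on $3D$ or fewer sequences of points, energy enters only through its total amount, and the limit is continuous at the nodes by construction. Since we use that quasiregular maps are open, the argument does not cover the curves of \cite{PP}.
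\smallskip

\noindent{\bf 3.} Controlling bubbles by marked points is a familiar idea when $d=2$. Auxiliary points appear in Gromov's proof (see \cite{Hummel}), and Fulton and Pandharipande \cite{FP} rigidify stable maps by marking the preimages of hyperplanes. Closest to our approach is the work of Arfeux \cite{Arfeux}, who obtains limits of rational maps from the trees of spheres determined by marked fibres, the critical ones included. Our way of separating points is that of the screens of Fulton and MacPherson \cite{FM}. On the analytic side, Lemma \ref{lem:spheres} is the Courant--Lebesgue lemma, whose use in space goes back to Gehring \cite{Gehring}. Deriving equicontinuity from omitted values is also classical: see \cite[Section 19]{Vaisala} for quasiconformal maps, and compare \cite{MSV} for maps of bounded multiplicity. What we add is the observation that three arbitrary fibres suffice in every dimension, with no information on the branch set, and that they control the necks as well.
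\smallskip

\noindent{\bf 4.} Two arbitrary fibres are not enough. For $f_n(z)=nz$, the fibres over $0$ and $\infty$ do not move. The fibre $\{1/n\}$ over $1$ collides with $0$, and this collision gives the position and the scale of the bubble.

\subsection*{Plan of the paper}
Section \ref{sec:qr} lists the three classical facts about quasiregular maps that we use, and proves two lemmas on oscillation. Section \ref{sec:nodal}, which involves no analysis, shows how to separate colliding points on a bubble tree. Theorem \ref{main} is proved in Section \ref{sec:proof}.

\section{Preliminaries on quasiregular maps}\label{sec:qr}

\subsection*{Notation}
From now on $M$ and $N$ are closed oriented Riemannian manifolds of dimension $d\ge2$. We write $B^V(x,r)$ and $S^V(x,r)$ for open balls and spheres in a Riemannian manifold $V$. The sphere $\BS^d=\BR^d\cup\{\infty\}$ carries the round metric, which on $\BR^d$ is conformal to the Euclidean one. The \emph{dilatation} of an orientation preserving diffeomorphism $\phi$ is the function $\norm{d\phi}^d/\det(d\phi)\ge1$. It is submultiplicative under composition and does not change under conformal changes of the metrics.

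\subsection*{Three classical facts}
\begin{itemize}
\item[(QR1)] \emph{A quasiregular map $M\to N$ of degree $D\ge1$ is open, and each of its fibres has at most $D$ points.}
\item[(QR2)] \emph{Such a map $f$ satisfies $\int_M\det(df)=D\vol(N)$.}
\item[(QR3)] \emph{Let $W$ be an open subset of an oriented Riemannian $d$-manifold. If $K$-quasiregular maps $g_n\colon W\to N$ converge locally uniformly to $g$, then $g$ is $K$-quasiregular and $\int_W\det(dg)\le\liminf\int_W\det(dg_n)$.}
\end{itemize}
The first is Reshetnyak's theorem that non-constant quasiregular maps are discrete, open and sense-preserving, together with the fact that the local indices in a fibre add up to the degree. The second is the change of variables formula. For both, see \cite[Section I.4]{Rickman}. The third follows from Reshetnyak's limit theorem and the weak convergence of Jacobians \cite[Theorem VI.8.6 and Lemma VI.8.8]{Rickman}. The Euclidean statements pass to manifolds through charts with bilipschitz constant close to $1$; see \cite{Kangasniemi} for an account of this transfer.

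\subsection*{Two lemmas on oscillation}
Bounded energy yields a sphere with small image.

\begin{lem}\label{lem:spheres}
Let $V$ be a closed Riemannian $d$-manifold, $x\in V$, $0<R<\inj(V)$, and $E,\epsilon>0$. For every sufficiently small $r>0$, the annulus $W=\{r<\dist(x,\cdot)<R\}$ has the following property. If $g\in W^{1,d}_\loc(W,N)$ is continuous and $\int_W\norm{dg}^d\le E$, then $\diam g(S^V(x,t))<\epsilon$ for some $t\in(r,R)$.
\end{lem}

\begin{proof}
Since $d>d-1$, Morrey's inequality bounds the oscillation of a continuous function $u\in W^{1,d}(\BS^{d-1})$ by a constant times $\norm{\nabla u}_{L^d}$. Normal coordinates on $B^V(x,R)$ are bilipschitz, and so is a smooth embedding of $N$ into a Euclidean space. The restriction of $g$ to almost every sphere about $x$ is of class $W^{1,d}$. Scaling therefore gives
\[
\big(\diam g(S^V(x,t))\big)^d\le C\,t\int_{S^V(x,t)}\norm{dg}^d
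\]
for almost every $t\in(r,R)$, with $C$ independent of $r$, $t$ and $g$. If all these diameters are at least $\epsilon$, then dividing by $t$ and integrating gives $\epsilon^d\log(R/r)\le CE$. This is false for small $r$.
\end{proof}

For an open map which omits enough values, smallness passes from the boundary of a domain to the domain itself. Fix, for the rest of the paper, a set $Y\subset N$ of three points. Call $\epsilon>0$ \emph{small} if $3\epsilon<\inj(N)$ and distinct points of $Y$ are more than $6\epsilon$ apart.

\begin{lem}\label{lem:open}
Let $f\colon M\to N$ be continuous and open, let $\Omega\subset M$ be open and connected, let $\epsilon$ be small, and let $k\in\{1,2\}$. Suppose that $f(\partial\Omega)$ is covered by $k$ sets of diameter less than $\epsilon$, and that $f(\Omega)$ contains at most $2-k$ points of $Y$. Then $\diam f(\Omega)\le6\epsilon$.
\end{lem}

\begin{proof}
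Cover $f(\partial\Omega)$ by $k$ closed balls of radius $\epsilon$. If there are two and they meet, replace them by one closed ball of radius $3\epsilon$ containing both. Let $B$ be the union of the resulting balls. They are disjoint and embedded, and $d\ge2$, so $N\setminus B$ is connected. The set
\[
f(\Omega)\setminus B=f(\overline\Omega)\setminus B
\]
is both open and closed in $N\setminus B$. It is not all of $N\setminus B$: of the three points of $Y$, at most $k$ lie in $B$ and at most $2-k$ in $f(\Omega)$. Hence it is empty, and the connected set $f(\Omega)$ lies in one of the balls.
\end{proof}

\section{Nodal manifolds}\label{sec:nodal}

The nodal manifolds we need are defined inductively. The manifold $M$ is a \emph{bubble tree over $M$}, with one stratum and no nodes. If $X$ is a bubble tree and $z\in X$ is not a node, then the space $X\vee_z\BS^d$ obtained by identifying $z$ with $\infty\in\BS^d$ is again a bubble tree, with the new stratum $\BS^d$ and the new node $z$. We write $\Sing(X)$ for the set of nodes and call the points of $X_\reg=X\setminus\Sing(X)$ \emph{regular}. A regular point lies in one stratum, and a node in exactly two. A continuous map $X\to N$ is \emph{$K$-quasiregular} if it is so on every stratum.

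The next two notions are those of \cite[Section 4]{PS}. We omit the properness conditions imposed there, which are automatic for closed $M$.

\begin{defi}[Pinching map]
A continuous surjection $\pi\colon M\to X$ is a \emph{pinching map} if the fibre over each node is a smoothly embedded $(d-1)$-sphere and $\pi\colon\pi^{-1}(X_\reg)\to X_\reg$ is an orientation preserving diffeomorphism.
\end{defi}

\begin{defi}[Tight convergence]
Continuous maps $f_n\colon M\to N$ \emph{converge tightly} to a continuous map $f\colon X\to N$ if there are pairwise homotopic pinching maps $\pi_n\colon M\to X$ such that
\begin{itemize}
\item $f_n\circ\pi_n^{-1}\to f$ locally uniformly on $X_\reg$, and
\item for each $\delta>0$, the set $\Sing(X)$ has an open neighbourhood whose components $U$ all satisfy $\diam f_n(\pi_n^{-1}(U))<\delta$ once $n$ is large.
\end{itemize}
\end{defi}

Both tightness and the degree formula follow from \eqref{eq:uniform}. The degree computation is a homological form of the one in \cite[Section 4]{PS}.

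\begin{lem}\label{lem:tight}
Let $f_n\colon M\to N$ be continuous maps of degree $D$, let $\pi_n\colon M\to X$ be pairwise homotopic pinching maps, and let $f\colon X\to N$ be continuous. If \eqref{eq:uniform} holds, then $f_n$ converges tightly to $f$ and \eqref{eq:degree} holds.
\end{lem}

\begin{proof}
By \eqref{eq:uniform}, $f_n\circ\pi_n^{-1}\to f$ uniformly on $X_\reg$. Given $\delta>0$, choose disjoint connected open neighbourhoods $U$ of the nodes with $\diam f(U)<\delta/2$. Then $\diam f_n(\pi_n^{-1}(U))<\delta$ as soon as the maximum in \eqref{eq:uniform} is less than $\delta/4$.

Once this maximum is less than $\inj(N)$, the maps $f_n$ and $f\circ\pi_n$ are homotopic. The fundamental classes of the strata form a basis of $H_d(X;\mathbb Z)$, and $(\pi_n)_*[M]=\sum_V[V]$ because $\pi_n$ has local degree $1$ over every regular point. Thus $D\,[N]=\sum_Vf_*[V]$, which is \eqref{eq:degree}.
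\end{proof}

\subsection*{Separating colliding points}
Call a sequence of pinching maps $\pi_n\colon M\to X$ \emph{admissible} if its members are pairwise homotopic and it is asymptotically conformal, meaning that the dilatation of $\pi_n^{-1}$ tends to $1$ locally uniformly on $X_\reg$.

\begin{prop}\label{prop:separate}
Let $m\ge1$, and for each $n$ let $p_n^1,\dots,p_n^m$ be distinct points of $M$. After passing to a subsequence, there are a bubble tree $X$ over $M$ with at most $m-1$ bubbles and an admissible sequence $(\pi_n\colon M\to X)$ such that $\pi_n(p_n^1),\dots,\pi_n(p_n^m)$ converge to $m$ distinct regular points of $X$.
\end{prop}

\begin{proof}
Suppose that $(\pi_n\colon M\to X)$ is admissible and that the points $x_n^i=\pi_n(p_n^i)$ converge to regular points $x^i$, not necessarily distinct. Along a subsequence, this holds for $X=M$ and $\pi_n=\mathrm{id}$. We show that if two of the limits coincide, then by attaching one bubble and passing to a subsequence we get the same situation with more distinct limits. After at most $m-1$ such steps we are done.

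So let $z\in X_\reg$ be a point for which $I=\{i:x^i=z\}$ has at least two elements, and set $X'=X\vee_z\BS^d$. Use oriented normal coordinates to identify a neighbourhood of $z$ in $X_\reg$ with a ball $\{|x|<3\rho_0\}\subset\BR^d$, so that $z=0$.
\smallskip

\emph{A family of maps $X\to X'$.} Fix a smooth function $\theta$ on $[0,1)\cup(1,\infty)$ with $\theta'>0$ and
\[
\theta(t)=t\ \text{ for }t\notin(\tfrac12,2),\qquad\lim_{t\uparrow1}\theta(t)=\infty,\qquad\lim_{t\downarrow1}\theta(t)=0 .
\]
The radial map $h_\rho(x)=\rho\,\theta(|x|/\rho)\,x/|x|$, with $h_\rho(0)=0$, is the identity where $|x|\le\rho/2$ or $|x|\ge2\rho$. It restricts to orientation preserving diffeomorphisms $\{|x|<\rho\}\to\BR^d$ and $\{|x|>\rho\}\to\BR^d\setminus\{0\}$. For $0<\rho<\rho_0$, $c\in\BR^d$ and $r>0$, define $\beta_{\rho,c,r}\colon X\to X'$ by
\[
\beta_{\rho,c,r}(x)=\begin{cases}
(h_\rho(x)-c)/r\in\BS^d&\text{if }|x|<\rho,\\
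\text{the new node}&\text{if }|x|=\rho,\\
h_\rho(x)\in X&\text{if }\rho<|x|<2\rho,\\
x\in X&\text{elsewhere.}
\end{cases}
\]
This map collapses the sphere $\{|x|=\rho\}$, fixes the old nodes, and is an orientation preserving diffeomorphism over $X'_\reg$. Hence $\beta_{\rho,c,r}\circ\pi_n$ is a pinching map. The one-sided limits of $\theta$ at $1$ show that $\beta_{\rho,c,r}(x)$ is jointly continuous in $(x,\rho,c,r)$. The set of parameters is convex, so all the maps $\beta_{\rho,c,r}$ are homotopic.
\smallskip

\emph{The choice of parameters.} For large $n$ the points $x_n^i$ are regular, and therefore distinct. Pick $i_0\in I$ and put
\[
c_n=x_n^{i_0},\qquad r_n=\max_{i\in I}|x_n^i-c_n|>0,\qquad\rho_n=\sqrt{|c_n|+r_n}.
\]
All three tend to $0$. Discarding finitely many $n$, we obtain pairwise homotopic pinching maps $\pi_n'=\beta_n\circ\pi_n\colon M\to X'$, where $\beta_n=\beta_{\rho_n,c_n,r_n}$.

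On a given compact subset of $X\setminus\{z\}$, the map $\beta_n$ is the identity for large $n$. On the new bubble, given $L\ge1$, we have for large $n$
\begin{equation}\label{eq:affine}
\beta_n^{-1}(w)=c_n+r_nw\qquad\text{for }|w|\le L,
\end{equation}
because $|c_n+r_nw|\le L\rho_n^2\le\rho_n/2$. The maps \eqref{eq:affine} are Euclidean similarities. Their images shrink to $z$, where the metric of $X$ agrees with the Euclidean one and near which the dilatation of $\pi_n^{-1}$ tends uniformly to $1$. Thus $(\pi_n')$ is admissible.

For $i\notin I$, the points $\pi_n'(p_n^i)$ still converge to $x^i$, which is regular in $X'$. For $i\in I$ and $n$ large, \eqref{eq:affine} gives $\pi_n'(p_n^i)=(x_n^i-c_n)/r_n$. These points lie in the closed unit ball of $\BR^d\subset\BS^d$. One of them is $0$ and another has norm $1$. Along a subsequence they therefore converge to regular points of the new bubble which are not all equal. The number of distinct limits has increased, as required.
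\end{proof}

\section{The bubbling theorem}\label{sec:proof}

Let $(f_n)$ be as in Theorem \ref{main}, and recall that $Y\subset N$ consists of three points. The set $f_n^{-1}(Y)$ is non-empty because $D\ge1$, and has at most $3D$ points by (QR1). Passing to a subsequence, we may write
\[
f_n^{-1}(Y)=\{p_n^1,\dots,p_n^m\},
\]
where the number $m\le3D$ of distinct points does not depend on $n$. Take the subsequence, the bubble tree $X$ and the admissible sequence $(\pi_n)$ given by Proposition \ref{prop:separate}, and let $x^i=\lim\pi_n(p_n^i)$. Thus $X$ has at most $3D-1$ bubbles.

Put $g_n=f_n\circ\pi_n^{-1}\colon X_\reg\to N$. If $W$ is an open set with compact closure in $X_\reg$ and $K'>K$, then admissibility and (QR2) show that, for large $n$,
\begin{equation}\label{eq:energy}
g_n|_W\text{ is $K'$-quasiregular}\qquad\text{and}\qquad\int_W\det(dg_n)\le D\vol(N).
\end{equation}
In particular, $\int_W\norm{dg_n}^d\le E$ for large $n$, where $E=2KD\vol(N)$ does not depend on $W$.

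The main step rests on a count. A small neighbourhood of a regular point has one boundary sphere and contains at most one of the points $x^i$. A small neighbourhood of a node has two boundary spheres and contains none of them. These are the two cases of Lemma \ref{lem:open}.

\begin{prop}\label{prop:equi}
For every $x\in X$ and every small $\epsilon>0$, there is a neighbourhood $U$ of $x$ such that $\diam f_n(\pi_n^{-1}(U))\le6\epsilon$ for all large $n$.
\end{prop}

\begin{proof}
Let $V_j$, $1\le j\le k$, be the strata containing $x$, so that $k=1$ if $x$ is regular and $k=2$ if $x$ is a node. Choose $0<R<\min_j\inj(V_j)$ so that the compact set $Z=\bigcup_j\overline{B^{V_j}(x,R)}$ contains no node and no point $x^i$, except possibly $x$ itself. The points $x^i$ are distinct and regular, so for large $n$ the set $\pi_n^{-1}(Z)$ contains at most $2-k$ points of $f_n^{-1}(Y)$.

Choose $r\in(0,R)$ so small that Lemma \ref{lem:spheres} applies in each $V_j$, with the given $R$, $E$ and $\epsilon$, and set $U=\bigcup_jB^{V_j}(x,r)$. The corresponding annuli have compact closure in $X_\reg$. So for every large $n$ there are radii $t_{j,n}\in(r,R)$ with
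\[
\diam g_n\big(S^{V_j}(x,t_{j,n})\big)<\epsilon .
\]
Consider the open set
\[
\Omega_n=\pi_n^{-1}\Big(\bigcup_jB^{V_j}(x,t_{j,n})\Big).
\]
It is connected, being the preimage of a connected open set under a quotient map with connected fibres. The set $f_n(\partial\Omega_n)$ is covered by the $k$ sets $g_n(S^{V_j}(x,t_{j,n}))$. Since $\Omega_n\subset\pi_n^{-1}(Z)$, the set $f_n(\Omega_n)$ contains at most $2-k$ points of $Y$. The map $f_n$ is open by (QR1), so Lemma \ref{lem:open} gives $\diam f_n(\Omega_n)\le6\epsilon$. As $\pi_n^{-1}(U)\subset\Omega_n$, this proves the proposition.
\end{proof}

It remains to run the Arzel\`a--Ascoli argument. We do so with graphs, since $f_n\circ\pi_n^{-1}$ is multivalued at the nodes.

\begin{proof}[Proof of Theorem \ref{main}]
The space $X\times N$ is compact and metrizable. After passing to a subsequence, the compact sets
\[
\Gamma_n=\{(\pi_n(p),f_n(p)):p\in M\}\subset X\times N
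\]
therefore converge in the Hausdorff metric to a compact set $\Gamma$. Each $\Gamma_n$ projects onto $X$, and hence so does $\Gamma$. If $(x,y)$ and $(x,y')$ lie in $\Gamma$, then Proposition \ref{prop:equi} gives $\dist(y,y')\le6\epsilon$ for every small $\epsilon$, so $y=y'$. Thus $\Gamma$ is the graph of a map $f\colon X\to N$, which is continuous because its graph is compact.

The continuous function $(x,y)\mapsto\dist(y,f(x))$ vanishes on $\Gamma$, so its maximum on $\Gamma_n$ tends to $0$. This is \eqref{eq:uniform}. By Lemma \ref{lem:tight}, the maps $f_n$ converge tightly to $f$ and \eqref{eq:degree} holds.

Finally, $g_n\to f$ uniformly on $X_\reg$. Apply (QR3) to \eqref{eq:energy}, let $K'$ decrease to $K$, and let $W$ exhaust $X_\reg$. We find that $f$ is $K$-quasiregular on $X_\reg$, with
\[
\int_{X_\reg}\norm{df}^d\le KD\vol(N)<\infty .
\]
In a chart of a stratum $V$ about a node, almost every line parallel to a coordinate axis misses the node. Since $f|_V$ is continuous, the characterization of Sobolev functions by absolute continuity on lines gives $f|_V\in W^{1,d}(V,N)$. Hence $f$ is $K$-quasiregular on every stratum.
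\end{proof}

\end{document}
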